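\documentclass{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hypone}{Hypothesis (H1)}
\newtheorem*{hyptwo}{Hypothesis (H2)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gap}{gap}
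\DeclareMathOperator{\Crit}{Crit}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}\smallskip}

\title[Pathwise quasi-ergodicity of random maps with escape]{On the hyperbolicity and pathwise quasi-ergodicity of one-dimensional random maps with critical points and escape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider i.i.d.\ compositions of smooth interval or circle maps with non-flat critical points, absorbed on leaving a set $M$. We prove that if absorption is possible from every point, then for almost every noise realisation the surviving orbits form an expanding random subshift of finite type, and finitely many ergodic measures describe all long transients. The noise need not have a density and may take only two values. No expansion, recurrence condition on critical orbits or smallness of the hole is assumed. Under a topological mixing condition we obtain a pathwise Yaglom limit with exponential rate, a pathwise quasi-ergodic theorem and the Kantz--Grassberger formula. For the random logistic map $X_{n+1}=\omega_nX_n(1-X_n)$ with escape from $[0,1]$ and noise of bounded logarithmic potential, these conclusions hold if and only if $\EE\log\omega_0>0$. This covers uniform noise on $[a,b]$ for all $0\le a<4<b$.
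\end{abstract}

\maketitle

\section{Introduction}

Let $X_{n+1}=f_{\omega_n}(X_n)$ be a random dynamical system driven by an i.i.d.\ sequence $\omega=(\omega_n)$, and let $\tau$ be the first time that $X_n$ leaves a set $M$. Its long transients are described by the \emph{Yaglom limit} and the \emph{quasi-ergodic limit}, that is, by the behaviour of
\begin{equation}\label{eq:limits}
X_n\qquad\text{and}\qquad e_n:=\frac1n\sum_{j=0}^{n-1}\delta_{X_j}
\end{equation}
conditioned on $\tau>n$. One reason to study these limits is to define Lyapunov exponents for transients \cite{ELR}, and so to decide whether a transient is chaotic.

The conditioning can be done in two ways. In the \emph{annealed} problem one conditions the joint law of the noise and the initial point, and $X_n$ is an absorbing Markov chain. Castro, Goverse, Lamb and Rasmussen \cite{CGLR} treat this problem for chains with possibly unbounded transition densities. Their main example is the logistic map with noise uniform on $[a,b]$, $1\le a<4<b$. In the \emph{pathwise}, or quenched, problem one fixes a typical noise realisation and follows a cloud of initial points. This is what is seen in a single experiment, for instance with tracers in an irregular open flow \cite{JOAY}. It is also the random counterpart of the theory of open systems begun in \cite{PY}, and the setting in which one expects the formula of Kantz and Grassberger \cite{KG} between escape rate, Lyapunov exponent and dimension.

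Critical points have been an obstacle to the pathwise theory. Atnip, Froyland, Gonz\'alez-Tokman and Vaienti \cite{AFGV1,AFGV2} developed a thermodynamic formalism for random interval maps with holes; see also \cite{Nan}. It needs weights of bounded variation that satisfy a contraction inequality. The weight $1/|f'|$, which governs Lebesgue measure, is unbounded at a critical point. The recent conditional limit theorems of \cite{AFGNV} assume a spectral gap on a space of bounded functions, whereas a critical point produces unbounded densities. Atnip and Urba\'nski \cite{AU} allow critical points, but require full branches and a non-random partition. None of these results covers a logistic map whose parameter fluctuates across $4$.

In this paper we show that, for i.i.d.\ noise in dimension one, hyperbolicity need not be assumed, because \emph{escape forces it}. If absorption is possible from every point, then almost surely the surviving orbits avoid the critical points, are exponentially expanding, and admit a finite Markov partition at every time. The individual maps may have attracting or neutral cycles, be infinitely renormalisable, or have no physical measure. For a single map, the comparable theorem of Ma\~n\'e \cite{Mane} must assume that critical points and non-repelling cycles are avoided, and hyperbolicity is only a dense property \cite{KSS}. Here no parameter has to be excluded.

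From this structure we deduce that finitely many ergodic measures govern the conditioned time averages. Under a topological mixing condition both limits in \eqref{eq:limits} exist pathwise, the Lyapunov exponent $\chi$ is at least the escape rate $\kappa>0$, and the limiting measure has dimension $1-\kappa/\chi$. There is no annealed theorem of this generality. In Example \ref{ex:annealed} all our conclusions hold, while the annealed chain has a negative exponent and no Yaglom limit. We do not treat higher dimensions, nor the discontinuous maps, general potentials and general ergodic noise allowed in \cite{AFGV1}.

The mechanism is the following. A critical point is determined before the subsequent noise is drawn, so it is absorbed in finite mean time. Hence only finitely many of the critical orbits born in the infinite past are alive at any moment, and these cut $M$ into a Markov partition. The closest earlier idea is due to Lech and Zdunik \cite{LZ}. They combined an escape estimate for the critical point, going back to \cite{BBR}, with the Borel--Cantelli lemma in the past, to prove that random quadratic Julia sets are totally disconnected. We use the Borel--Cantelli lemma in the same way. Once the partition is available we use a form of Birkhoff's cone method \cite{Bir,Liv} along a positive density of good times, as is customary for random maps \cite{AFGV1}.

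The paper has six sections. Section \ref{sec:main} gives the hypotheses and the main results. Section \ref{sec:life} bounds the lifetime of critical points. Section \ref{sec:markov} constructs the Markov partitions and proves hyperbolicity and finiteness. Section \ref{sec:as} proves the limit theorems, and Section \ref{sec:log} treats the random logistic map.

\section{Main results}\label{sec:main}

Let $E$ be $\R$ or $\R/\mathbb Z$. Let $M\subsetneq E$ be a finite union of disjoint non-degenerate compact intervals, with boundary $\partial M$ and length $|M|$. Let $\omega=(\omega_n)_{n\in\mathbb Z}$ be i.i.d.\ with values in a standard Borel space. We write $\PP$ for its law and $\theta$ for the shift. The maps $f_n=f_{\omega_n}:M\to E$ are $C^2$ and depend measurably on $\omega_n$.

We assume throughout that there are constants $D,\ell$ and variables $K_n=K(\omega_n)\ge2$ with $\EE\log K_0<\infty$ such that $f_n$ is $K_n$-Lipschitz, has at most $D$ critical points, and satisfies
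\begin{equation}\label{eq:nonflat}
|f_n''(x)|\le K_n,\qquad |f_n'(x)|\ge K_n^{-1}\min\{1,\dist(x,\Crit f_n)\}^{\ell}.
\end{equation}
The distance to the empty set is $\infty$. Any finite family of nowhere constant analytic maps satisfies these conditions.

\begin{notation}
For $k\le n$ put $F_{k,n}=f_{n-1}\circ\dots\circ f_k$ and
\[
S_{k,n}=\{x\in M;\ F_{k,j}(x)\in M\text{ for }k\le j\le n\},\qquad Z_{k,n}=|S_{k,n}|,\qquad J_k=\bigcap_{n\ge k}S_{k,n}.
\]
These sets are compact, and $J_k$ is the \emph{survivor set}. We write $F_{k,n}(U)$ for $F_{k,n}(U\cap S_{k,n})$. For random sets, measures and constants attached to a time $n$, the object at time $n$ is the object at time $0$ evaluated at $\theta^n\omega$.

The skew product $\Theta(\omega,x)=(\theta\omega,f_0(x))$ acts on $\{(\omega,x);\ x\in J_0\}$. An \emph{invariant measure} is a $\Theta$-invariant probability $\nu$ on this set with marginal $\PP$. Its fibre on $J_n$ is $\nu_n$, and $\bar\nu=\EE\nu_0$.

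Given $\omega$ and a probability density $\varphi$ on $M$, let $Q^\omega_\varphi$ be the law of the orbit $X_n=F_{0,n}(X_0)$ when $X_0$ has density $\varphi$. We omit $\varphi$ when it is constant. Thus $\{\tau>n\}=\{X_0\in S_{0,n}\}$. We call $\varphi$ \emph{admissible} for $\omega$ if it is Lipschitz and does not vanish identically on $J_0$. Finally, $d_W$ is the Wasserstein-$1$ distance.
\end{notation}

We begin with the random logistic map.

\begin{theorem}\label{thm:log}
Let $M=[0,1]$ and $f_n(x)=\omega_nx(1-x)$, where $\omega_0\in(0,b]$, $\EE|\log\omega_0|<\infty$ and $\PP[\omega_0>4]>0$. Assume one of the following:
\begin{itemize}
\item[(a)] $\sup_{u\in\R}\EE\log^+(1/|\omega_0-u|)<\infty$;
\item[(b)] the orbit of $1/2$ in $\R$ leaves $[-2,3]$ in finite mean time.
\end{itemize}
If $\EE\log\omega_0>0$, then the following hold for almost every $\omega$ and every admissible $\varphi$. The objects $\mu_n,\lambda_n,\beta,\nu$ do not depend on $\varphi$.
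\begin{itemize}
\item[(i)] There are absolutely continuous probability measures $\mu_n$ and numbers $\lambda_n\in(0,1]$ with $\mu_n(f_n^{-1}B)=\lambda_n\mu_{n+1}(B)$ for all Borel $B\subset M$. The escape rate $\kappa=-\EE\log\lambda_0$ lies in $(0,\infty)$, and $Q_\varphi^\omega[\tau>n]/(\lambda_0\cdots\lambda_{n-1})$ has a finite positive limit.
\item[(ii)] There is a constant $\beta>0$ such that, for all large $n$ and all Borel $B\subset M$,
\[
\bigl|Q^\omega_\varphi[X_n\in B\mid\tau>n]-\mu_n(B)\bigr|\le e^{-\beta n}\mu_n(B).
\]
\item[(iii)] There is an ergodic invariant measure $\nu$ such that, for every $\varepsilon>0$,
\[
Q^\omega_\varphi[d_W(e_n,\bar\nu)>\varepsilon\mid\tau>n]\xrightarrow{n\to\infty}0 .
\]
\item[(iv)] The exponent $\chi=\int\log|f_0'|\,\dd\nu$ satisfies $\kappa\le\chi<\infty$, and
\[
\lim_{r\to0}\frac{\log\nu_0([x-r,x+r])}{\log r}=1-\frac\kappa\chi\quad\text{for $\nu_0$-almost every }x.
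\]
\end{itemize}
If {\rm(a)} holds and $\EE\log\omega_0\le0$, then almost surely $\frac1n\log Z_{0,n}\to0$, and $e_n\to\delta_0$ in probability under $Q^\omega[\,\cdot\mid\tau>n]$.
\end{theorem}

Theorem \ref{thm:log} is proved in Section \ref{sec:log}. Condition (a) holds for every law with a H\"older distribution function, singular or not. The uniform law on $[a,b]$ has $\EE\log\omega_0\ge\log b-1>0$, so (i)--(iv) hold for all $0\le a<4<b$. Condition (b) holds for two-valued noise $\{a,b\}$ with \emph{any} $a\in(1,4)$ and $b$ large in terms of $a$. Indeed, the orbit of $1/2$ under the parameter $a$ stays in a compact subset of $(0,1)$, so the first $b$ expels it. Example \ref{ex:bad} shows that (a) and (b) cannot both be dropped.

The general results use two hypotheses. Let $\Sigma_n=\Crit f_n\cup\partial M$ be the set of \emph{singular points}, and define their \emph{lifetime} by
\[
\sigma_n=\inf\{m\ge1;\ \dist(\Sigma_n,S_{n,n+m})\ge e^{-m}\}.
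\]

\begin{hypone}\leavevmode
\begin{itemize}
\item[(H1a)] $\EE\sigma_0<\infty$.
\item[(H1b)] Either $\EE Z_{0,n}$ decays exponentially, or the maps $f_n$ are $C^3$ with non-positive Schwarzian derivative off their critical points.
\end{itemize}
\end{hypone}

This hypothesis is automatic under the usual standing assumption on absorbing chains.

\begin{theorem}\label{thm:life}
If every $x\in M$ is absorbed with positive probability, then {\rm(H1)} holds.
\end{theorem}

Theorem \ref{thm:life} is proved in Section \ref{sec:life}. The next result needs no irreducibility.

\begin{theorem}\label{thm:hyp}
Assume {\rm(H1)}. Either $J_0=\emptyset$ almost surely, or $J_0\neq\emptyset$ almost surely and the following hold.
\begin{itemize}
\item[(i)] There is a constant $\gamma>0$ such that, almost surely,
\[
\liminf_{n\to\infty}\frac1n\log\min_{x\in J_0}|F_{0,n}'(x)|\ge\gamma .
\]
\item[(ii)] There are finite sets $V_n$, with $\partial M\subset V_n\subset M\setminus J_n$ and $\EE\#V_0<\infty$, that define Markov partitions. That is, if $\cI_n$ is the set of components of $M\setminus V_n$ and $I\in\cI_{n+1}$, then each component of $f_n^{-1}(I)$ lies in an element of $\cI_n$ and is mapped diffeomorphically onto $I$. The itinerary map is a homeomorphism from $J_0$ onto the space of infinite chains $I_0\leftarrow I_1\leftarrow\cdots$ of such inverse branches.
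\item[(iii)] There are finitely many ergodic invariant measures $\nu^1,\dots,\nu^p$ such that the convex hull $\Delta$ of $\bar\nu^1,\dots,\bar\nu^p$ satisfies, for every $\varepsilon>0$,
\[
\EE\,Q^\omega[d_W(e_n,\Delta)>\varepsilon\mid\tau>n]\xrightarrow{n\to\infty}0 .
\]
\end{itemize}
\end{theorem}

Theorem \ref{thm:hyp} is proved in Section \ref{sec:markov}. To single out one limit we add a qualitative mixing condition.

\begin{hyptwo}
Hypothesis {\rm(H1)} holds, $J_0\ne\emptyset$ almost surely, and the following is true. Let $U\subset M$ be a finite union of open intervals whose endpoints are almost surely absorbed. Then with positive probability there is $n$ such that $F_{0,n}(U)$ is empty or equal to $F_{0,n}(M)$.
\end{hyptwo}

\begin{theorem}\label{thm:yag}
Under {\rm(H2)}, statements {\rm(i)--(iv)} of Theorem \ref{thm:log} hold. Moreover, {\rm(iii)} remains true if one also conditions on $X_n\in B_n$, for arbitrary Borel sets $B_n$ for which this event has positive probability.
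\end{theorem}

Theorem \ref{thm:yag} is proved in Section \ref{sec:as}.

\begin{remark}
Let $f_\omega=f+\omega$ with $f$ analytic and nowhere constant.

Suppose that the survivor set of $f$ is nowhere dense, and that the support of the noise contains a neighbourhood of $0$, however small. One step can leave that survivor set, and small noise can then follow $f$ out of $M$. So Theorems \ref{thm:life} and \ref{thm:hyp} apply, whatever the dynamics of $f$ on its survivor set.

Suppose instead that $E$ is the circle and the noise has full support; it may be purely atomic. Suppose that $M$ contains a compact arc $I$ with $|f'|>1$ on $I$ and $f(I)=E$. Any arc can be steered into $I$ repeatedly until its image is long enough to cover $I$. So (H2) holds, regardless of the size of the hole and of the critical points in $M$.
\end{remark}

\section{The lifetime of singular points}\label{sec:life}

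\begin{proof}[Proof of Theorem \ref{thm:life}]
The sets $S_{0,n}$ are closed. Hence each $x\in M$ has $N_x$ and $\delta_x>0$ with $\PP[\dist(x,S_{0,N_x})>2\delta_x]>0$. By compactness there are $N$ and $\delta,p\in(0,1)$ with
\begin{equation}\label{eq:kill}
\PP[\dist(y,S_{0,N})>\delta]\ge p\quad\text{for every }y\in M.
\end{equation}
The Markov property gives $\PP[x\in S_{0,jN}]\le(1-p)^j$, which proves (H1b).

Let $s\in\Sigma_0$ be chosen measurably in terms of $\omega_0$, and put $t_j=1+jN$ for $j\ge0$. If $S_{0,t_j}\neq\emptyset$, choose measurably a point $z_j\in S_{0,t_j}$ nearest to $s$, and put $y_j=F_{0,t_j}(z_j)$. These points depend only on $\omega_0,\dots,\omega_{t_j-1}$. Call $j$ a success if $S_{0,t_j}=\emptyset$ or $\dist(y_j,S_{t_j,t_{j+1}})>\delta$.

Let $j$ be the first success and $T=t_{j+1}$. By \eqref{eq:kill}, $T$ is a stopping time with $\EE T\le1+N/p$. Put $\Lambda=K_0\cdots K_{T-1}$. Every $z\in S_{0,T}$ satisfies
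\[
\delta<\dist(F_{0,t_j}(z),y_j)\le\Lambda\dist(z,z_j)\le2\Lambda\dist(z,s).
\]
Thus $\dist(s,S_{0,m})\ge e^{-m}$ whenever $m\ge T+\log(2\Lambda/\delta)$. By Wald's identity, $\EE\log\Lambda=\EE T\cdot\EE\log K_0<\infty$. Since $\#\Sigma_0\le D+\#\partial M$, this proves (H1a).
\end{proof}

\section{Markov partitions and natural measures}\label{sec:markov}

In this section we assume (H1), and all statements hold almost surely. Since $J_0\neq\emptyset$ implies $J_1\ne\emptyset$, this event has probability $0$ or $1$. We suppose that it has probability $1$. By (H1a) surviving orbits avoid $\partial M$. Hence $J_k$ lies in the interior of every $S_{k,n}$, and $Z_{k,n}>0$.

Define
\[
V_n=\partial M\cup\bigcup_{k<n}F_{k,n}(\Sigma_k),
\]
and let $\cI_n$ be the set of components of $M\setminus V_n$. Note that $V_n$ depends only on $(\omega_k)_{k<n}$.

\begin{lemma}\label{lem:markov}
We have $\EE\#V_0<\infty$, and $V_n\cap S_{n,m}=\emptyset$ for all large $m$. If $I\in\cI_n$ and $k\le n$, then $F_{k,n}^{-1}(I)$ has finitely many components. Each lies in an element of $\cI_k$ and is mapped diffeomorphically onto $I$.
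\end{lemma}

\begin{proof}
The set $F_{k,0}(\Sigma_k)$ is empty if $\sigma_k\le|k|$, and $\sum_{k<0}\PP[\sigma_k>|k|]<\infty$. This gives the first claim. No point of $V_n$ lies in $J_n$, since otherwise some $\Sigma_k$ would meet $J_k$. As $V_n$ is finite, the second claim follows.

By construction, $f_{n-1}(V_{n-1}\cup\Crit f_{n-1})\cap M\subset V_n$. So $f_{n-1}^{-1}(I)$ avoids $V_{n-1}\supset\partial M$ and the critical points. The map $f_{n-1}:f_{n-1}^{-1}(I)\to I$ is therefore a proper local diffeomorphism. It is thus a finite, possibly empty, covering of an interval. The last claim follows by induction.
\end{proof}

We call the inverses $g:I\to M$ of these diffeomorphisms the \emph{branches} of $F_{k,n}$. For $k\le0$ let $d_k$ be the largest length of the image of a branch of $F_{k,0}$.

\begin{lemma}\label{lem:shrink}
There is a constant $\gamma>0$ such that $d_k\le e^{-\gamma|k|}$ for all but finitely many $k\le0$.
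\end{lemma}

\begin{proof}
In the first case of (H1b), use $d_k\le Z_{k,0}$, Markov's inequality and the Borel--Cantelli lemma.

In the second case, give each interval $(u,v)$ its hyperbolic metric $\bigl(\frac1{x-u}+\frac1{v-x}\bigr)\dd x$. A diffeomorphism between intervals with non-positive Schwarzian derivative does not contract this metric \cite[Section IV.1]{dMvS}, and inclusions do not expand it. So every branch is $1$-Lipschitz between the partition elements concerned.

By Lemma \ref{lem:markov} there are $N,\delta$ such that $\dist(V_j,S_{j,j+N})\ge\delta$ has positive probability. On this event, the image of a branch of $F_{j,j+N}$ is at distance at least $\delta$ from both ends of the element of $\cI_j$ containing it. Such a branch contracts by the factor $|M|/(|M|+\delta)$, and its image has hyperbolic length at most $2|M|/\delta$. By the ergodic theorem there is a constant $c>0$ such that $[k,0]$ contains at least $c|k|$ disjoint windows $[j,j+N]$ of this kind when $|k|$ is large. Euclidean length is at most $|M|$ times hyperbolic length, so the lemma follows.
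\end{proof}

\begin{lemma}\label{lem:dist}
For every compact $W\subset M\setminus V_0$ there is $A<\infty$ such that, for all $k\le0$, all branches $g$ of $F_{k,0}$ satisfy $|g'|\le Ae^{-\gamma|k|}$ and $|g''|\le A|g'|$ on the part of $W$ in their domain.
\end{lemma}

\begin{proof}
We may take $W$ to be a non-degenerate interval. For $j<0$ let $D_j$ be the supremum of $|f_j''/f_j'|$ on $F_{j,0}^{-1}(W)$. It is finite, because this set is compact and contains no critical point. If $\sigma_j\le|j|$, then \eqref{eq:nonflat} gives $D_j\le K_j^2e^{\ell\sigma_j}$. As $\log K_0$ and $\sigma_0$ are integrable, $D_j\le e^{o(|j|)}$.

For $k\le j<0$, the map $g_j=F_{k,j}\circ g$ is a branch of $F_{j,0}$, and
\[
\log|g'|=-\sum_{j=k}^{-1}\log|f_j'\circ g_j|.
\]
The oscillation of $\log|g'|$ on $W$ is thus at most $\sum_{j<0}D_jd_j<\infty$. It follows that $|g'|\le Cd_k$ on $W$, with $C$ independent of $k$ and $g$. Differentiating the same identity gives $|g''/g'|\le\sum_jD_j|g_j'|\le C\sum_{j<0}D_jd_j$.
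\end{proof}

\begin{definition}\label{def:reg}
Given $\delta>0$, $A\ge1$ and $N\in\mathbb N$, put $W_n=\{x\in M;\ \dist(x,V_n)\ge\delta\}$. The time $n$ is \emph{regular} if
\begin{itemize}
\item[(R1)] $\dist(V_n,S_{n,n+N})\ge2\delta$;
\item[(R2)] for all $k\le n$, all branches $g$ of $F_{k,n}$ satisfy $|g'|\le Ae^{-\gamma(n-k)}$ and $|g''|\le A|g'|$ on $W_n$.
\end{itemize}
\end{definition}

By Lemmas \ref{lem:markov} and \ref{lem:dist} we can fix constants $\delta,A,N$ for which $0$ is regular with positive probability. Enlarging $N$, we also arrange that $Ae^{-\gamma N}\le1/4$. Each set $I\cap W_n$ with $I\in\cI_n$ is an interval, possibly empty.

The transfer operators are defined on $M\setminus V_n$ by
\[
\cL_{k,n}u=\sum_g(u\circ g)\,|g'|,
\]
where $g$ runs over the branches of $F_{k,n}$. They satisfy $\cL_{k,n}=\cL_{j,n}\cL_{k,j}$ and $\int\cL_{k,n}u\,\dd x=\int_{S_{k,n}}u\,\dd x$. The function $\cL_{k,n}u$ depends only on the values of $u$ on $S_{k,n}\setminus V_k$.

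\begin{proof}[Proof of Theorem \ref{thm:hyp} (i) and (ii)]
Let $n'$ be the last regular time before $n$. The ergodic theorem gives $n-n'=o(n)$. Since $J_{n'}\subset W_{n'}$, (R2) gives $|F_{0,n'}'|\ge A^{-1}e^{\gamma n'}$ on $J_0$. By \eqref{eq:nonflat},
\begin{equation}\label{eq:int}
\bigl|\log|f_j'|\bigr|\le\log K_j+\ell\sigma_j\quad\text{on }J_j.
\end{equation}
The right side is integrable, so its sum over $n'\le j<n$ is $o(n)$. This proves (i).

For (ii) it remains to consider the itinerary map. It is continuous because images of branches are open, and it is injective by (R2). Given an infinite chain, the closures of the images of its finite compositions are nested, so they contain a point $x\in J_0$. The orbit of $x$ avoids every $V_n$. Hence $x$ lies in the images themselves and has the given itinerary. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism.
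\end{proof}

For (iii) we isolate a property that all limits of conditioned laws share. Put $C_0=e^{2A|M|}$. If $n$ is regular and $g$ is a branch of $F_{0,n}$ on an element $I\in\cI_n$ that meets $W_n$, put $w(g)=\max_{I\cap W_n}|g'|$. Two such branches have the \emph{same type} if they have the same domain and their images lie in the same element of $\cI_0$.

\begin{definition}
An invariant measure $\nu$ is \emph{natural} if almost surely, whenever $0$ and $n\ge N$ are regular,
\begin{equation}\label{eq:nat}
w(\tilde g)\,\nu_0(g(B))\le C_0\,w(g)\,\nu_0(\tilde g(B))
\end{equation}
for all branches $g,\tilde g$ of $F_{0,n}$ of the same type and all Borel subsets $B$ of their domain.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:hyp} (iii)]
Choose $r$ such that, with positive probability, $0$ is regular and $\#\cI_0\le r$.

\step{1}{There are at most $r^2$ pairwise singular natural measures.}

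Suppose there are $r^2+1$. Fix a typical $\omega$ in the above event, so that their fibres are pairwise singular. There are infinitely many regular $n$ with $\#\cI_n\le r$. For such $n$, the images of the branches of $F_{0,n}$ partition $J_0$ into cylinders of at most $r^2$ types. So two of the measures give mass at least $r^{-2}$ to the same type. By \eqref{eq:nat}, both give the cylinder of each branch $g$ of this type mass at least
\[
\frac{w(g)}{C_0r^2\sum_{\tilde g}w(\tilde g)},
\]
where the sum is over that type. Hence one pair $\nu,\nu'$ satisfies $\sum_Y\min\{\nu_0(Y),\nu'_0(Y)\}\ge(C_0r^2)^{-1}$ for infinitely many $n$, the sum being over cylinders. These partitions refine and generate the Borel sets of $J_0$. So $\nu_0$ and $\nu_0'$ are not singular, a contradiction.

\step{2}{Every natural measure is a convex combination of ergodic natural measures, of which there are at most $r^2$.}

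Let $\nu$ be natural and let $G=\Theta^{-1}G$ have positive measure. Then $\nu(\,\cdot\mid G)$ has marginal $\PP$, since $\theta$ is ergodic. It is natural, because for $y\in J_n$ the points $(\omega,g(y))$ and $(\omega,\tilde g(y))$ lie both in $G$ or both outside it. By Step 1, the invariant $\sigma$-algebra of $\nu$ consists of at most $r^2$ atoms. Distinct ergodic measures are singular, so the claim follows. Let $\nu^1,\dots,\nu^p$ be the ergodic natural measures.

\step{3}{Limits of conditioned laws are natural.}

Draw $\omega$ from $\PP$, an orbit from $Q^\omega[\,\cdot\mid\tau>t]$, and $j$ uniformly from $\{0,\dots,t-1\}$. Let $\Pi^t$ be the law of $(\theta^j\omega,X_j)$. It has marginal $\PP$ and fibres
\[
\frac1t\sum_{j<t}Z_{-j,t-j}^{-1}\,\one_{S_{0,t-j}}\,\cL_{-j,0}1\,\dd x .
\]
Measures with marginal $\PP$ form a sequentially compact set for convergence against bounded functions that are measurable in $\omega$ and continuous in $x$ \cite[Chapter 4]{Cr}. Let $\nu$ be a limit point of $\Pi^t$. For each $q$, its fibres are carried by the closed set $S_{0,q}$, so they are carried by $J_0$. It is invariant by the usual telescoping argument.

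Suppose that $0$ and $n\ge N$ are regular, and that $j\le t-n-N$. Put $u=\cL_{-j,0}1$. Up to a factor independent of $g$, the $j$th term gives $g(B)$ the mass
\[
\int_{B\cap S_{n,t-j}}u(g(y))\,|g'(y)|\,\dd y .
\]
Here $y\in W_n$, and $g(y),\tilde g(y)$ lie in one component of $W_0$, by (R1). By (R2) we have $|u'|\le Au$ on $W_0$ and $e^{-A|M|}\le|g'(y)|/w(g)\le1$. So this term satisfies \eqref{eq:nat}. The remaining terms have total mass at most $(n+N)/t$. Inequality \eqref{eq:nat} can be tested with continuous functions compactly supported in the domain of $g$, so it passes to $\nu$.

\step{4}{Conclusion.}

Fix $q$. Up to an error $O(q/t)$, the measure $e_t$ is the average over $j$ of the empirical measures of $X_j,\dots,X_{j+q-1}$. The function $d_W(\cdot,\Delta)$ is convex. So along any subsequence with $\Pi^t\to\nu$, the upper limit of the mean of $d_W(e_t,\Delta)$ is at most $\int d_W(e_q,\Delta)\,\dd\nu$. By Steps 2 and 3 and the ergodic theorem, this tends to $0$ as $q\to\infty$.
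\end{proof}

\section{Almost-sure convergence}\label{sec:as}

In this section we assume (H2). We first turn the mixing condition into an almost-sure minorisation.

\begin{lemma}\label{lem:mix}
Almost surely there are $A,N$ such that the following holds for $n=0$:
\begin{itemize}
\item[(R3)] for each $I\in\cI_n$, either $\cL_{n,n+N}\one_I=0$ or $\cL_{n,n+N}\one_I\ge A^{-1}\cL_{n,n+N}1$.
\end{itemize}
\end{lemma}

\begin{proof}
The sets $V_n$ and $J_n$ are disjoint and independent. By Fubini's theorem, almost every realisation of $V_n$ consists of points that are almost surely absorbed. So (H2) applies to every union $U$ of elements of $\cI_n$. Let $p_n>0$ be the least of the finitely many resulting probabilities. The sequence $(p_n)$ is stationary, so $\limsup p_n>0$.

Choose $I\in\cI_0$ measurably in terms of $V_0$. By Lemma \ref{lem:markov}, $U_n=F_{0,n}(I)\setminus V_n$ is a union of elements of $\cI_n$. It depends only on $(\omega_k)_{k<n}$. Let $G$ be the event that, for some $m$, the set $U_m$ is empty or equals $F_{0,m}(M)\setminus V_m$. Then $\PP[G\mid\omega_k,\,k<n]\ge p_n$. L\'evy's zero--one law gives $\PP[G]=1$.

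If $U_m$ is empty, then $\cL_{0,m}\one_I=0$. In the other case, the continuous functions $\cL_{0,m}\one_I$ and $\cL_{0,m}1$ are positive on the same elements of $\cI_m$ and vanish on the others. For large $N$, the set $S_{m,N}$ is a compact subset of $M\setminus V_m$. So $\cL_{0,m}\one_I\ge A^{-1}\cL_{0,m}1$ on it for some $A$, and we apply $\cL_{m,N}$. Both alternatives persist when $A$ and $N$ increase.
\end{proof}

We call $n$ \emph{good} if (R1)--(R3) hold. We choose the constants $\delta,A,N$ again, so that $0$ is good with positive probability and $Ae^{-\gamma N}\le1/4$.

Let $\cC_n(c)$ be the cone of Lipschitz functions $u:W_n\to[0,\infty)$ with $|u'|\le cu$ almost everywhere. Write $u\preceq v$ if $v-u\in\cC_n(4A)$. Put
\[
\eta=\frac{e^{-4A|M|}}{3A},\qquad\vartheta=1-\frac\eta6 .
\]

\begin{lemma}\label{lem:cone}
Let $n$ and $n'\ge n+N$ be good, and write $\cL=\cL_{n,n'}$. Let $a(u)$ be the maximum of $u$ over the sets $I\cap W_n$ with $I\in\cI_n$ and $\cL\one_I\ne0$.
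\begin{itemize}
\item[(a)] If $u\in\cC_n(4A)$, then $\eta\,a(u)\,\cL1\preceq\cL u\preceq3a(u)\,\cL1$.
\item[(b)] If $v\in\cC_n(4A)$, $s\le t$ and $sv\preceq u\preceq tv$, then $s'\cL v\preceq\cL u\preceq t'\cL v$ for some $[s',t']\subset[s,t]$ of length $\vartheta(t-s)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (R1), the image of each branch lies in one component of $W_n$. By (R2), each term $(u\circ g)|g'|$ lies in $\cC_{n'}(4A\cdot\frac14+A)$. So $\cL u$ and $\cL1$ lie in $\cC_{n'}(2A)$. On the interval $I\cap W_n$ where $a(u)$ is attained, we have $u\ge e^{-4A|M|}a(u)$. With (R3) this gives
\[
3\eta\,a(u)\,\cL1\le\cL u\le a(u)\,\cL1\quad\text{on }M\setminus V_{n'}.
\]
If $v_1,v_2\in\cC_{n'}(2A)$ and $3v_2\le v_1$, then $|v_1'-v_2'|\le2A(v_1+v_2)\le4A(v_1-v_2)$. Applying this twice proves (a).

(b) The functions $u-sv$ and $tv-u$ lie in $\cC_n(4A)$ and add up to $(t-s)v$. One of them, say $u_*$, has $a(u_*)\ge(t-s)a(v)/2$. By (a),
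\[
\cL u_*\succeq\tfrac\eta2(t-s)\,a(v)\,\cL1\succeq\tfrac\eta6(t-s)\,\cL v .
\]
So one endpoint of $[s,t]$ can be moved inwards by $\eta(t-s)/6$.
\end{proof}

Let $r(k,n)$ be the largest $r$ for which there are good times $k\le n_1<\dots<n_r\le n-N$ with gaps at least $N$. By the ergodic theorem there is a constant $c>0$ such that $r(0,n)\ge cn$ and $r(-n,0)\ge cn$ for large $n$. Put $h_{k,n}=\cL_{k,n}1/Z_{k,n}$.

\begin{proposition}\label{prop:ratio}
Let $r=r(k,n)\ge2$.
\begin{itemize}
\item[(a)] If $\varphi$ is Lipschitz, the oscillation of $\cL_{k,n}\varphi/\cL_{k,n}1$ on $\{\cL_{k,n}1>0\}$ is at most $2\|\varphi\|\vartheta^{r-1}$, where $\|\varphi\|=\sup|\varphi|+\operatorname{Lip}\varphi$.
\item[(b)] If $k'\le k$, then $(1+\varepsilon)^{-1}h_{k,n}\le h_{k',n}\le(1+\varepsilon)h_{k,n}$, where $\varepsilon=9\eta^{-2}\vartheta^{r-2}$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $S_{n_r,n}\subset W_{n_r}$, an inequality on $W_{n_r}$ gives, after applying $\cL_{n_r,n}$, an inequality on all of $M\setminus V_n$. Put $v=\cL_{k,n_1}1\in\cC_{n_1}(A)$.

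(a) The functions $\|\varphi\|\pm\varphi$ dominate the absolute values of their derivatives. So (R2) gives $-\|\varphi\|v\preceq\cL_{k,n_1}\varphi\preceq\|\varphi\|v$. Now apply Lemma \ref{lem:cone}(b) $r-1$ times.

(b) Put $u=\cL_{k',n_1}1\in\cC_{n_1}(A)$ and $\cL=\cL_{n_1,n_2}$. Both $a(u)$ and $a(v)$ are positive, because $Z_{k',n_2}$ and $Z_{k,n_2}$ are. With $t=a(u)/a(v)$, Lemma \ref{lem:cone}(a) gives $\frac{\eta t}3\cL v\preceq\cL u\preceq\frac{3t}\eta\cL v$. Apply Lemma \ref{lem:cone}(b) $r-2$ times and normalise.
\end{proof}

These estimates concern ratios. They are therefore unaffected by the singularities that the densities have on $V_n$.

\begin{proof}[Proof of Theorem \ref{thm:yag}]
The proof has five steps.

\step{1}{We construct the limiting objects.}

By Proposition \ref{prop:ratio}(b), $h_n=\lim_{k\to-\infty}h_{k,n}$ exists, and the bounds there hold with $h_n$ in place of $h_{k',n}$. It is a probability density. On each element of $\cI_n$ it is continuous, and either positive or identically zero. Put $\mu_n=h_n\,\dd x$. Passing to the limit gives
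\[
\cL_{n,n+1}h_n=\lambda_nh_{n+1},\qquad\lambda_n=\mu_n(S_{n,n+1})\in(0,1].
\]

The convex hulls of the ranges of $\cL_{k,n}\varphi/\cL_{k,n}1$ are nested as $n$ grows. By Proposition \ref{prop:ratio}(a) and approximation, there is a probability measure $m_k$ such that
\begin{equation}\label{eq:unif}
\cL_{k,n}u/\cL_{k,n}1\to m_k(u)\quad\text{uniformly on }\{\cL_{k,n}1>0\}
\end{equation}
for continuous $u$. Integrating shows that $m_k$ is the weak limit of normalised Lebesgue measure on $S_{k,n}$, so it is carried by $J_k$. By Tietze's theorem, \eqref{eq:unif} holds whenever $u$ is continuous on some $S_{k,n}$. This includes all $u$ continuous on $M\setminus V_k$, such as $h_k$.

For large $n$, the function $\cL_{k,n}h_k$ is a positive multiple of $h_n$, which is comparable to $\cL_{k,n}1$. By the nesting, $m_k(h_k)>0$. In the same way $m_n(\cL_{0,n}1)>0$. Integrate $\cL_{0,t}u=\cL_{n,t}\cL_{0,n}u$, divide by $Z_{n,t}$ and let $t\to\infty$. This gives
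\begin{equation}\label{eq:conf}
m_0(u)\,m_n(\cL_{0,n}1)=m_n(\cL_{0,n}u)
\end{equation}
for continuous $u$, and hence for all Borel $u$ that are bounded on $J_0$.

Let $x\in J_0$, let $n$ be good, and let $I\in\cI_n$ contain $F_{0,n}(x)$. Let $g$ be the branch on $I$ whose image contains $x$, and put $Y_n=g(I\cap W_n)$ and $\rho_n=|F_{0,n}'(x)|^{-1}$. By (R1) and (R2), $Y_n$ lies between two intervals centred at $x$ with radii comparable to $\rho_n$. Since $I$ meets $J_n$, we have $\cL_{n,n+N}\one_I\neq0$, so (R3) gives $m_n(I)\ge1/A$. By \eqref{eq:conf},
\begin{equation}\label{eq:gibbs}
m_0(Y_n)\asymp\rho_n/m_n(\cL_{0,n}1).
\end{equation}
The implied constants depend only on $A$, $\delta$ and $M$. In particular the support of $m_0$ is $J_0$, so $m_0(\varphi)>0$ for admissible $\varphi$.

\step{2}{We prove (i) and (ii).}

Proposition \ref{prop:ratio} gives, uniformly on $M\setminus V_n$,
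\begin{equation}\label{eq:asym}
\cL_{0,n}\varphi=m_0(\varphi)\,Z_{0,n}\,\bigl(1+O(\vartheta^{cn})\bigr)\,h_n .
\end{equation}
This proves (ii). By \eqref{eq:unif},
\[
\lambda_0\cdots\lambda_{n-1}=\mu_0(S_{0,n})\sim m_0(h_0)Z_{0,n}.
\]
This gives the asymptotics in (i), and shows that $\frac1n\log Z_{0,n}\to-\kappa\in[-\infty,0]$.

If $x\in J_0$, then $S_{0,n}$ contains all points at distance less than $e^{-\max_{0\le j\le n}\sigma_j}/(K_0\cdots K_{n-1})$ from $x$. Since $\max_{0\le j\le n}\sigma_j=o(n)$, we get $\kappa\le\EE\log K_0$. If $\kappa=0$, then all $\lambda_n=1$ and $\mu_0(J_0)=1$. This is impossible, since $h_0$ is positive on a whole element of $\cI_0$, and $J_0$ omits a neighbourhood of its endpoints.

\step{3}{The measures $\nu_n=h_nm_n/m_n(h_n)$ are the fibres of an ergodic invariant measure $\nu$.}

For continuous $u$ put $R_nu=\cL_{0,n}(uh_0)/\cL_{0,n}h_0$ on $\{h_n>0\}$. By \eqref{eq:unif}, $R_nu\to\nu_0(u)$ uniformly. By \eqref{eq:conf}, for bounded Borel $\psi$,
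\[
\nu_0(u\cdot\psi\circ F_{0,n})=\nu_n(\psi\,R_nu).
\]
Taking $u=1$ gives invariance. Let $G$ be an invariant set with fibres $G_n$, and take $\psi=\one_{G_n}$. Letting $n\to\infty$ gives $\nu_0(u\one_{G_0})=\nu_0(u)\nu_0(G_0)$ for all continuous $u$. So $\nu_0(G_0)\in\{0,1\}$. This quantity is $\theta$-invariant, hence constant.

\step{4}{We prove (iii), with the additional conditioning.}

Fix a continuous $\psi$ and $q\ge1$. On $S_{j,j+q}$ put
\[
u_j=\Bigl|\frac1q\sum_{i<q}\psi\circ F_{j,j+i}-\bar\nu(\psi)\Bigr| .
\]
For $t\ge q$ let $\Phi_t(\omega)=\sup_{n\ge t}\sup R_nu_0$. Then $\Phi_t\le2\sup|\psi|$ and $\Phi_t\to\nu_0(u_0)$. By \eqref{eq:asym} there is $j_0$ such that, for $j\ge j_0$, the function $\cL_{0,j}\varphi$ is within a factor $2$ of a multiple of $h_j$. For $j_0\le j\le n-t$ we therefore have, pointwise,
\[
\cL_{j,n}(u_j\,\cL_{0,j}\varphi)\le4\,\Phi_t(\theta^j\omega)\,\cL_{0,n}\varphi .
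\]
Integrate over $B_n$. The mean of $u_j(X_j)$, given $\tau>n$ and $X_n\in B_n$, is then at most $4\Phi_t(\theta^j\omega)$. Also,
\[
|e_n(\psi)-\bar\nu(\psi)|\le\frac1n\sum_{j=j_0}^{n-t}u_j(X_j)+O\Bigl(\frac{j_0+t}n\Bigr).
\]
By the ergodic theorem for $\theta$, the conditional mean of the left side has upper limit at most $4\EE\Phi_t$. Let $t\to\infty$, and then $q\to\infty$. By Step 3 the bound tends to $0$. A countable dense set of functions $\psi$ now gives (iii).

\step{5}{We prove (iv).}

By \eqref{eq:int} and Theorem \ref{thm:hyp}(i), $\gamma\le\chi<\infty$. For $\nu$-almost every $(\omega,x)$ we have $\rho_n=e^{-\chi n+o(n)}$. Consider the good times at which $m_n(h_n)\in[1/C,C]$. For large $C$ they have positive density, so the ratio of consecutive ones tends to $1$. At these times $m_n(\cL_{0,n}1)\sim Z_{0,n}m_n(h_n)=e^{-\kappa n+o(n)}$. So \eqref{eq:gibbs} gives $m_0(Y_n)=e^{-(\chi-\kappa)n+o(n)}$. The local dimension of $m_0$ at $x$ is therefore $1-\kappa/\chi$. The same holds for $\nu_0$, because $h_0$ is continuous and positive near $\nu_0$-almost every point. A local dimension is non-negative, so $\chi\ge\kappa$.
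\end{proof}

\section{Random logistic map with escape}\label{sec:log}

Let the noise be as in Theorem \ref{thm:log}, and regard the maps $f_s(x)=sx(1-x)$ as maps of $\R$. As before, $f_n$ with a time index means $f_{\omega_n}$. The endpoints of $[0,1]$ are never absorbed, so (H1a) fails on $[0,1]$. We work instead on $\widehat M=[-1,2]$ and restrict afterwards. The standing assumptions hold there with $K_n$ a constant multiple of $\max\{\omega_n,1/\omega_n\}$. Let $T(x)$ be the time at which the orbit of $x$ leaves $[-2,3]$.

\begin{proposition}\label{prop:H2}
If $\EE\log\omega_0>0$ and $\EE T(1/2)<\infty$, then {\rm(H2)} holds on $\widehat M$.
\end{proposition}

\begin{proof}
The Schwarzian derivative is negative, and $0\in J_0$. The orbits of $-1$ and $2$ satisfy $X_n\le-2\omega_0\cdots\omega_{n-1}$ for $n\ge1$. So $T(-1)$ and $T(2)$ are at most the first time at which $\sum_{j<n}\log\omega_j>0$, which has finite mean. The maps are $5b$-Lipschitz on $[-2,3]$. Hence $\dist(s,S_{0,T(s)})\ge(5b)^{-T(s)}$ for $s\in\{-1,1/2,2\}$. This proves (H1).

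Let $U$ be as in (H2). Draw each $\omega_n$ from the noise law conditioned on $(4,b]$. For finite words this law is absolutely continuous with respect to the original one. So it suffices to show that the required $n$ exists almost surely under the new law. Also, almost surely no endpoint of $U$ is ever mapped to $0$. Let $I$ be one of the intervals of $U$.

Suppose that some $x\in I$ is mapped to $0$. Its orbit lies in $[0,1]$ and avoids $1/2$, so an image of $I$ contains a neighbourhood of $0$. Later images grow until they contain $[-1,1/2]$. Since $f_n([-1,1/2])=f_n(\widehat M)$, we get $F_{0,n}(I)=F_{0,n}(\widehat M)$ for large $n$.

Otherwise, no image of $\bar I$ in $\R$ contains $0$ or $1$. These images cannot all lie in $(0,1)$. Indeed, they would then avoid $1/2$, and their lengths in the metric $\dd x/\sqrt{x(1-x)}$ would double at each step: at $y=f_s(x)$ the expansion factor is $\sqrt{(s-4y)/(1-y)}\ge2$, while $(0,1)$ has finite length. So some image is a compact subset of $(-\infty,0)$, and $F_{0,n}(I)$ is empty for large $n$.
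\end{proof}

To deduce condition (b) from condition (a), we first rule out trapped points.

\begin{lemma}\label{lem:trap}
If the noise law has no atoms, every $x\in(0,1)$ leaves $[0,1]$ with positive probability.
\end{lemma}

\begin{proof}
Let $P$ be the part of the support of the noise in $(4,\infty)$. It is non-empty and has no isolated point. Let $H$ be the set of points that stay in $[0,1]$ under all words with letters in $P$. By continuity it suffices to show that $H=\{0,1\}$. Suppose not. Then $H$ is infinite.

Fix $s\in P$. The invariant Cantor set of $f_s$ contains $H$ and is uniformly expanding \cite{Kr}. We use two standard consequences of expansion and bounded distortion. First, this Cantor set is porous: every interval contains a subinterval of definite relative length that misses it. Second, suppose that an interval meets the Cantor set and that it and its first $n$ images have length at most $r$. Then the distortion of $f_s^n$ on it tends to $1$ as $r\to0$, uniformly in $n$.

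For a finite set $Y\subset H$ with at least two points, let $\gap Y$ be the largest distance between consecutive points, and put $q(Y)=\diam Y/\gap Y$. By porosity, $q$ is bounded. Put
\[
q^*=\lim_{r\to0}\ \sup\{q(Y);\ Y\subset H,\ \diam Y\le r\}\in[1,\infty).
\]

Suppose that $0$ is not isolated in $H$. Take an integer $k>q^*$, then $s'\in P\setminus\{s\}$ close to $s$, and then $x\in H\setminus\{0\}$ close to $0$. The points $f_s^{k-i}f_{s'}^i(x)\sim xs^k(s'/s)^i$, $0\le i\le k$, form a small subset of $H$ with $q$ close to $k$. This is a contradiction. Since $H$ is symmetric about $1/2$, there is $c>0$ with $H\setminus\{0,1\}\subset[c,1-c]$.

Now take $s'\in P$ with $\epsilon=|s'-s|>0$ small. Take $Y\subset H$ with $\diam Y<\epsilon$ and $q(Y)\ge q^*-\epsilon$. Let $Y'=f_s^n(Y)$, where $n\ge1$ is the first time at which the gap is at least $\epsilon$. Then $\epsilon\le\gap Y'\le s\epsilon$, and all diameters up to time $n$ are $O(\epsilon)$. Hence $q(Y')\ge q^*-o(1)$ as $\epsilon\to0$, and $Y'\subset[c,1-c]$.

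The set $(s'/s)Y'=f_{s'}f_s^{n-1}(Y)$ also lies in $H$. One of its extreme points lies outside the convex hull of $Y'$, at a distance between $c\epsilon/s$ and $\epsilon$. Adding this point to $Y'$ leaves the gap unchanged and increases $q$ by at least $c/s^2$. Letting $\epsilon\to0$ gives $q^*\ge q^*+c/s^2$, a contradiction.
\end{proof}

Assume (a), so that the noise law has no atoms. Put $\Gamma_\epsilon=\{x\in[-2,3];\ |x(1-x)|\ge\epsilon\}$. Parameters above $4$ drive every point outside $[0,1]$ to $-\infty$. By Lemma \ref{lem:trap} and compactness, there are $n_\epsilon$ and $p_\epsilon>0$ with $\PP[T(x)\le n_\epsilon]\ge p_\epsilon$ on $\Gamma_\epsilon$. Let $N_\epsilon(x)$ be the number of visits to $\Gamma_\epsilon$ before time $T(x)$. The Markov property gives
\begin{equation}\label{eq:visits}
\PP[N_\epsilon(x)>jn_\epsilon]\le(1-p_\epsilon)^j\quad\text{for all }x\in[-2,3]\text{ and }j\ge0 .
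\end{equation}

\begin{lemma}\label{lem:mean}
If {\rm(a)} holds and $m=\EE\log\omega_0>0$, then $\EE T(1/2)<\infty$.
\end{lemma}

\begin{proof}
Choose $\epsilon$ with $2b\epsilon\le\min\{1,m/2\}$. Let $X_0=1/2$ and $t=\min\{T(1/2),n\}$. Almost surely the orbit avoids $0$ and $1$, and
\[
\sum_{j<t}\log\omega_j=\log(4|X_t|)-\sum_{1\le j<t}\log|1-X_j| .
\]
We have $|X_t|\le6b$. If $X_{j-1}\notin\Gamma_\epsilon$, then $|X_j|\le b\epsilon$, so $-\log|1-X_j|\le m/2$. If $X_{j-1}\in\Gamma_\epsilon$, put $u=X_{j-1}(1-X_{j-1})$. Then $|1-X_j|\ge\epsilon|\omega_{j-1}-1/u|$. By (a), the mean of $\log^+(1/|1-X_j|)$ given $\omega_0,\dots,\omega_{j-2}$ is at most a constant $C$. Wald's identity now gives
\[
m\,\EE t\le\log(24b)+\tfrac m2\,\EE t+C\,\EE N_\epsilon(1/2).
\]
By \eqref{eq:visits}, $\EE t$ is bounded independently of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Suppose that $\EE\log\omega_0>0$. By Lemma \ref{lem:mean} and Proposition \ref{prop:H2}, Theorem \ref{thm:yag} applies on $\widehat M$. Write $\hat\mu_n,\hat\lambda_n$ for the resulting objects. Orbits outside $[0,1]$ never return to it, and they tend to $-\infty$ because $\omega_0\cdots\omega_{n-1}\to\infty$. So both problems have the same survivor set. Moreover, survival in $[0,1]$ up to time $n$ means survival in $\widehat M$ together with $X_n\in[0,1]$.

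The density of $\hat\mu_n$ is positive near some point of $J_n\subset[0,1]$, because $m_n(h_n)>0$. So we may put
\[
\mu_n=\hat\mu_n(\,\cdot\mid[0,1]),\qquad\lambda_n=\hat\lambda_n\,\hat\mu_{n+1}([0,1])/\hat\mu_n([0,1]).
\]
These satisfy the identity in (i). As $\log\lambda_0\le0$, the averages $\frac1n\sum_{j<n}\log\lambda_j$ converge to $\EE\log\lambda_0$. Evaluating them along times at which $\hat\mu_n([0,1])$ is bounded below shows that $\EE\log\lambda_0=\EE\log\hat\lambda_0$. Extend $\varphi$ to a non-negative Lipschitz function on $\widehat M$ and normalise it. Then (i) and (ii) follow from \eqref{eq:asym} restricted to $[0,1]$. Statement (iii) follows with $B_n=[0,1]$, and (iv) is unchanged.

Suppose now that (a) holds and $\EE\log\omega_0\le0$. Every point $x\ge0$ with $x\le\min_{0\le k\le n}(\omega_0\cdots\omega_{k-1})^{-1}$ survives $n$ steps. So $Z_{0,n}\ge e^{-o(n)}$. Fix $\epsilon>0$. By \eqref{eq:visits}, Markov's inequality and the Borel--Cantelli lemma, the Lebesgue measure of $\{x;\ N_\epsilon(x)>\epsilon n\}$ almost surely decays exponentially. Its conditional probability given $\tau>n$ therefore tends to $0$. Outside this set, all but $\epsilon n+1$ of the points $X_0,\dots,X_{n-1}$ of a surviving orbit lie in $[0,b\epsilon]$. As $\epsilon$ is arbitrary, $e_n\to\delta_0$.
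\end{proof}

\subsection{Analysis of two examples}

The first example shows that the annealed analogue of our theorems is false.

\begin{example}\label{ex:annealed}
Let $\omega_0=3.2$ with probability $2/3$, and $\omega_0=7$ otherwise. The interval $I=[0.2,0.8]$ is invariant under $f_{3.2}$, and $f_7(I)=[1.12,1.75]$. So $T(1/2)$ exceeds the time of the first $7$ by a bounded amount. Condition (b) holds, and hence so do (i)--(iv) of Theorem \ref{thm:log}.

Now average over the noise before conditioning. Measure a density on $[0,1]\setminus I$ by the sum of its suprema on the two components. There $|f_{3.2}'|\ge1.92$ and $|f_7'|\ge4.2$, and $f_{3.2}$ does not reach $(0.8,1]$. So the averaged transfer operator, restricted to $[0,1]\setminus I$, has norm at most
\[
\frac{2/3}{1.92}+\frac{2/3}{4.2}<0.51 .
\]
Inside $I$ the survival probability is exactly $2/3$ per step. The map $f_{3.2}$ has an attracting cycle $\{x_1,x_2\}$ that attracts almost every point. Summing over the time of entry into $I$, we find that $(3/2)^n\,\EE Q^\omega_\varphi[X_n\in\cdot\,,\tau>n]$ converges to $c_1\delta_{x_1}+c_2\delta_{x_2}$ along even $n$, and to $c_2\delta_{x_1}+c_1\delta_{x_2}$ along odd $n$.

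The difference $c_1-c_2$ is linear in $\varphi$, and it is non-zero for a bump function near $x_1$. So the annealed Yaglom limit fails to exist for some positive Lipschitz $\varphi$. The annealed quasi-ergodic limit is carried by the cycle, which has a negative Lyapunov exponent.
\end{example}

The second example shows that some condition on the critical orbit is needed when a point is never absorbed.

\begin{example}\label{ex:bad}
Let $\omega_0$ be uniform on $\{2,4,5\}$, so that $\EE\log\omega_0>0$. Fix $\epsilon>0$ and $r$ with $2^{r+1}\epsilon>\log5$. Almost surely there is a time $k$ followed by $r$ letters $2$ and then a letter $4$. Since $F_{0,k}([0,1])\supset[0,1/2]$, some $x\in(0,1)$ has $F_{0,k}(x)=1/2$. Points within $e^{-\epsilon n}$ of $x$ land in $[0,1]$ within $O(e^{-2^{r+1}\epsilon n})$ of $1$ at time $k+r+1$. For large $n$ they survive $n$ further steps. Thus $Z_{0,n}\ge e^{-\epsilon n}$ for large $n$. The escape rate is zero, and Theorem \ref{thm:log}(i) fails.
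\end{example}

\end{document}
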